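\documentclass[11pt]{article}

\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathcal N}
\newcommand{\calI}{\mathcal I}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Central Limit Theorem\\ for the SYK Model at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Sachdev--Ye--Kitaev (SYK) model describes $N$ Majorana fermions coupled by independent Gaussian $q$-body interactions. Let $q\geq4$ be even and let $Z_N(\beta)$ be its partition function. Kamijima, Nakajima, Noda and Sasaya showed that
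\[
N^{q/2-1}\bigl(\log Z_N(\beta)-\E[\log Z_N(\beta)]\bigr)
\]
has a non-degenerate Gaussian limit when $|\beta|>0$ is small. We give a shorter proof of this theorem and of its counterpart for $Z_N(\beta)$. The proof works for every $\beta\neq0$. One deterministic bound on the Hessian of $Z_N(\beta)$ in the couplings controls the whole tail of the chaos expansion, and one application of the Poincar\'e inequality passes from $Z_N(\beta)$ to its logarithm.
\end{abstract}

\section*{Research process}

This note was written by an AI model, starting from the paper \cite{KNNS2026}. There, high temperature is needed only to sum infinitely many chaos components; each single component is small at any temperature. A pointwise bound on third derivatives would dispose of all higher components at once, but attempts in that direction led to longer estimates. Second derivatives turned out to be both sufficient and easier, since a Hessian can be compared with another matrix as a quadratic form. Unlike the main arguments of \cite{KNNS2026}, the proofs below have not been formalized in Lean.

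\section{Introduction and main results}

\subsection{The SYK model}

The SYK model goes back to Sachdev and Ye \cite{SachdevYe1993} and Kitaev \cite{Kitaev2015}; see \cite{MaldacenaStanford2016} for its large-$N$ physics. On the mathematical side, Anschuetz, Chen, Kiani and King \cite{ACKK2025} proved that its annealed and quenched free energies agree asymptotically. The limit was obtained at high temperature in \cite{GPSZ2026}, and at every fixed temperature by He \cite{He2026}.

Concerning fluctuations, Feng, Tian and Wei \cite{FTW2021} treated linear eigenvalue statistics with a fixed test function, and Berkooz, Brukner, Narovlansky and Raz \cite{BBNR2021} described the leading fluctuations of moments diagrammatically. Kamijima, Nakajima, Noda and Sasaya \cite{KNNS2026} proved central limit theorems for the partition function and the free energy at small $|\beta|$, and left other temperatures open. Our purpose is to simplify their proof. The restriction on $\beta$ disappears in the process.

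We keep their notation. The integers $4\leq q\leq N$ are even, $q$ is fixed, and $[N]=\{1,\ldots,N\}$. Put
\[
\calI_N\coloneqq\{I\subset[N]:|I|=q\},\qquad M_N\coloneqq\binom Nq,\qquad
\sigma_N^2\coloneqq\frac{(q-1)!}{N^{q-1}},\qquad a\coloneqq\frac q2-1\geq1 .
\]
Let $\psi_1,\ldots,\psi_N$ be Hermitian matrices of size $2^{N/2}$ with
\begin{equation}\label{eq:clifford}
\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}\I .
\end{equation}
To each set $K=\{j_1<\cdots<j_{2m}\}\subset[N]$ of even size we attach the Hermitian unitary matrix $\psi_K\coloneqq\mathrm i^{m}\psi_{j_1}\cdots\psi_{j_{2m}}$, with $\psi_\emptyset=\I$. Given a standard Gaussian vector $G=(g_I)_{I\in\calI_N}$, the Hamiltonian and the partition function are
\[
H_N\coloneqq\sigma_N\sum_{I\in\calI_N}g_I\psi_I,\qquad
Z_N(\beta)\coloneqq\tr e^{-\beta H_N},\qquad\text{where }\tr\coloneqq2^{-N/2}\Tr .
\]

\subsection{Main results}

The limiting variance is expressed through the following known function.

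\begin{theorem}[{\cite[Theorem~1.1(i)]{He2026}}]\label{thm:input}
The limit $\ell_q(\beta)\coloneqq\lim_{N\to\infty}N^{-1}\log\E[Z_N(\beta)]$ exists for all $\beta\in\mathbb R$ and is differentiable in $\beta$.
\end{theorem}

In He's notation $\ell_q(\beta)=p_{{\rm SD},q}(2^{q/2}|\beta|)$, where the Schwinger--Dyson pressure $p_{{\rm SD},q}$ is the integral of a continuous function vanishing at $0$. This is the same input as in \cite{KNNS2026}. It is the only result on the SYK model that we use without proof, and it serves only to identify the variance.

\begin{theorem}\label{thm:partition}
For every $\beta\neq0$ we have $\beta\ell_q'(\beta)>0$ and
\begin{equation}\label{eq:relative-clt}
N^{q/2-1}\left(\frac{Z_N(\beta)}{\E[Z_N(\beta)]}-1\right)\Longrightarrow\N\left(0,\frac{q!}2\beta^2\ell_q'(\beta)^2\right).
\end{equation}
Furthermore,
\begin{equation}\label{eq:standard-clt}
\frac{Z_N(\beta)-\E[Z_N(\beta)]}{\sqrt{\Var Z_N(\beta)}}\Longrightarrow\N(0,1).
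\end{equation}
\end{theorem}

\begin{theorem}\label{thm:free-energy}
For every $\beta\neq0$,
\[
N^{q/2-1}\bigl(\log Z_N(\beta)-\E[\log Z_N(\beta)]\bigr)\Longrightarrow\N\left(0,\frac{q!}2\beta^2\ell_q'(\beta)^2\right).
\]
\end{theorem}

For small $|\beta|$ these are Theorems~1.2 and~1.3 of \cite{KNNS2026}.

\begin{remark}
The strategy of isolating the second chaos is due to \cite{KNNS2026}, and Section~\ref{sec:chaos} reproves the facts we need from it. What changes is the treatment of the remainder and of the logarithm. We use no iterated Duhamel expansion, no Rademacher encoding with its Newton identities and exponential moments, and no lower-tail estimate for $Z_N(\beta)$. At small $|\beta|$, the method of \cite{KNNS2026} also gives the rate $O(N^{-3a})$ in Proposition~\ref{prop:remainder} below. We do not recover that rate, and the theorems do not require it.
\end{remark}

\begin{remark}
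Lemma~\ref{lem:two-copies} is a known estimate on the \emph{commutation index} of Majorana monomials \cite{HO2022,Linz2025,ACKK2025}. Its two-copy proof, which we include, is also known; see Leone and Bittel \cite[Lemma~4]{LB2026} and the account in \cite[Appendix~A]{TS2026}. In \cite{ACKK2025} the commutation index bounds the gradient of $\log Z_N(\beta)$, which gives a variance $O(N^{-a})$. The new point here is that it also bounds the Hilbert--Schmidt norm of the Hessian, and does so at the true order $N^{-2a}$ of the variance.
\end{remark}

\subsection{Outline of the proofs and organization of the paper}

Fix $\beta\neq0$, and write $Z_N=Z_N(\beta)$ and $Y_N\coloneqq Z_N/\E[Z_N]$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $q$ and $\beta$ unless a subscript says otherwise. Set
\[
A_N\coloneqq\frac\beta2\,\partial_\beta\log\E[Z_N],\qquad Q_N\coloneqq\frac1{M_N}\sum_{I\in\calI_N}(g_I^2-1),
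\]
and let $P_k$ be the projection onto the $k$-th chaos. In Section~\ref{sec:chaos} we obtain
\begin{equation}\label{eq:decomposition}
Y_N-1=A_NQ_N+\mathcal R_N,\qquad \mathcal R_N\coloneqq\sum_{k\geq3}P_kY_N,
\end{equation}
and we show that $\E[(P_kY_N)^2]=O_k(N^{-ka})$ for each fixed $k$. In Section~\ref{sec:hessian} the Hessian bound gives
\[
\sum_k k(k-1)\,\E[(P_kY_N)^2]=O(N^{-2a}).
\]
The weights $k(k-1)$ make the components of large order negligible, uniformly in $N$. Hence $N^a\mathcal R_N\to0$ in $L^2$. In Section~\ref{sec:main} we find the asymptotics of $A_N$, apply the classical central limit theorem to $Q_N$, and transfer the result to $\log Z_N$.

\section{Polynomial chaos expansion}\label{sec:chaos}

Write $\partial_I=\partial/\partial g_I$, and let $\nabla$, $\nabla^2$ and $\Delta$ be the gradient, Hessian and Laplacian in $G$. We recall some standard facts; see \cite[Chapters~1--2]{NP2012}. Let $f\colon\mathbb R^{\calI_N}\to\mathbb R$ be smooth, and suppose that $f$ and each of its derivatives grow at most exponentially. By Gaussian integration by parts, the coefficient of the Hermite polynomial $\prod_I{\rm He}_{\alpha_I}(g_I)$ in $f$ is $\E[\partial^\alpha f]/\alpha!$. The component $P_kf$ collects the terms of degree $k$, so that
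\begin{equation}\label{eq:parseval}
\E[(P_kf)^2]=\frac1{k!}\sum_{I_1,\ldots,I_k\in\calI_N}\bigl(\E[\partial_{I_1}\cdots\partial_{I_k}f]\bigr)^2 .
\end{equation}
Applying this to the functions $\partial_I\partial_Jf$ and summing gives
\begin{equation}\label{eq:hessian-identity}
\E\bigl[\norm{\nabla^2f}_{\HS}^2\bigr]=\sum_{k\geq2}k(k-1)\,\E[(P_kf)^2],
\end{equation}
where $\norm{\cdot}_{\HS}^2$ is the sum of the squared entries. We also use the Gaussian Poincar\'e inequality $\Var f\leq\E[|\nabla f|^2]$, valid for every $C^1$ function with $f,|\nabla f|\in L^2$.

This section is devoted to the components of fixed order.

\begin{proposition}\label{prop:fixed}
We have $P_1Y_N=0$ and $P_2Y_N=A_NQ_N$. For each fixed $k$, $\E[(P_kY_N)^2]=O_k(N^{-ka})$.
\end{proposition}

\begin{lemma}\label{lem:derivatives}
For all $I_1,\ldots,I_k\in\calI_N$, we have $|\partial_{I_1}\cdots\partial_{I_k}Z_N|\leq(e|\beta|\sigma_N)^kZ_N$.
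\end{lemma}

\begin{proof}
Let $X=-\beta H_N$ and let $W$ be any complex matrix, with operator norm $\norm W$. The Lie product formula and H\"older's inequality for Schatten norms \cite{Bhatia1997} give
\[
|\tr e^{X+W}|=\lim_{n\to\infty}\bigl|\tr(e^{X/n}e^{W/n})^n\bigr|\leq e^{\norm W}\tr e^X .
\]
So the entire function $w\mapsto\tr\exp(X+\sum_{j=1}^kw_j\psi_{I_j})$ is bounded by $e^kZ_N$ on the unit polydisc of $\mathbb C^k$. By Cauchy's estimate, the same bound holds for its derivative $\partial_{w_1}\cdots\partial_{w_k}$ at $0$. Multiplying that derivative by $(-\beta\sigma_N)^k$ gives $\partial_{I_1}\cdots\partial_{I_k}Z_N$.
\end{proof}

Since $\norm{H_N}\leq\sigma_N\sum_I|g_I|$, the facts recalled above apply to $Y_N$, and $\partial_\beta$ may be exchanged with $\E$.

\begin{lemma}\label{lem:symmetry}
If some $x\in[N]$ lies in an odd number of the sets $I_1,\ldots,I_k$, counted with repetition, then $\E[\partial_{I_1}\cdots\partial_{I_k}Z_N]=0$. Moreover, $\E[\partial_I^2Z_N]$ does not depend on $I$.
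\end{lemma}

\begin{proof}
The power series of $e^{-\beta H_N}$ involves only words of even length in the $\psi_j$. The relations \eqref{eq:clifford} reduce such a word to $\pm\I$ or to $\pm\psi_{j_1}\cdots\psi_{j_{2m}}$ with $j_1<\cdots<j_{2m}$. The latter anticommutes with $\psi_{j_1}$ and so has trace zero. Thus $Z_N$ is unchanged if $(\psi_j)$ is replaced by any other family satisfying \eqref{eq:clifford}.

Replacing $\psi_x$ by $-\psi_x$ shows that $Z_N$ is invariant under changing the signs of all $g_I$ with $x\in I$. Replacing $(\psi_j)$ by $(\psi_{\pi(j)})$, for a permutation $\pi$ of $[N]$, shows that $Z_N$ is invariant under a signed permutation of the coordinates that moves coordinate $I$ to $\pi(I)$. Both maps preserve the law of $G$. Differentiating these two invariances and taking expectations proves the two claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
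Lemma~\ref{lem:symmetry} gives $\E[\partial_IY_N]=0$, and $\E[\partial_I\partial_JY_N]=0$ for $I\neq J$. Hence $P_1Y_N=0$, and by the second part of the lemma,
\[
P_2Y_N=\frac12\sum_I\E[\partial_I^2Y_N]\,(g_I^2-1)=\frac12\E[\Delta Y_N]\,Q_N .
\]
As $Z_N$ is a function of $\beta G$, integration by parts yields
\begin{equation}\label{eq:laplacian}
\E[\Delta Z_N]=\E[G\cdot\nabla Z_N]=\E[\beta\partial_\beta Z_N]=2A_N\E[Z_N],
\end{equation}
so $P_2Y_N=A_NQ_N$.

Now take $f=Y_N$ in \eqref{eq:parseval}. In a nonzero term, each element of $I_1\cup\cdots\cup I_k$ is covered at least twice, so this union has at most $qk/2$ elements. There are therefore $O_k(N^{qk/2})$ nonzero terms. Each is $O_k(\sigma_N^{2k})$ by Lemma~\ref{lem:derivatives}, because $\E[Y_N]=1$. Finally, $\sigma_N^2N^{q/2}=(q-1)!\,N^{-a}$.
\end{proof}

\section{Hessian control of all higher chaoses}\label{sec:hessian}

We now show that the remainder in \eqref{eq:decomposition} is negligible.

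\begin{proposition}\label{prop:remainder}
As $N\to\infty$, $\E[\mathcal R_N^2]=o(N^{-2a})$.
\end{proposition}

The proof rests on two deterministic lemmas. Let $\omega\coloneqq e^{-\beta H_N}/\Tr e^{-\beta H_N}$ be the Gibbs state, and write $\langle B\rangle\coloneqq\Tr(\omega B)$.

\begin{lemma}\label{lem:two-copies}
For every $G$,
\[
\sum_{K\subset[N],\ |K|\text{ even}}N^{-|K|/2}\langle\psi_K\rangle^2\leq\sqrt e .
\]
\end{lemma}

\begin{proof}
The matrices $\theta_x\coloneqq\psi_x\otimes\psi_x$, $x\in[N]$, are Hermitian, square to the identity, and commute with each other. Consider
\[
V\coloneqq\prod_{x=1}^N\bigl(\I+\mathrm iN^{-1/2}\theta_x\bigr)=\sum_{K\subset[N]}N^{-|K|/2}\,\mathrm i^{|K|}\prod_{x\in K}\theta_x .
\]
The summand is anti-Hermitian when $|K|$ is odd, and equals $N^{-|K|/2}\psi_K\otimes\psi_K$ when $|K|$ is even. So the sum in the statement is $\operatorname{Re}\Tr((\omega\otimes\omega)V)$, which is at most $\norm V$. Each factor of $V$ has norm $(1+1/N)^{1/2}$, whence $\norm V\leq(1+1/N)^{N/2}\leq\sqrt e$.
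\end{proof}

\begin{lemma}\label{lem:hessian}
For every $G$,
\[
|\nabla\log Z_N|^2\leq CN^{-a}\qquad\text{and}\qquad\norm{\nabla^2Z_N}_{\HS}^2\leq CN^{-2a}Z_N^2 .
\]
\end{lemma}

\begin{proof}
Since $\partial_I\log Z_N=-\beta\sigma_N\langle\psi_I\rangle$, the terms with $|K|=q$ in Lemma~\ref{lem:two-copies} give $|\nabla\log Z_N|^2\leq\sqrt e\,\beta^2\sigma_N^2N^{q/2}$. This is the first bound.

For the second, take $v\in\mathbb R^{\calI_N}$ and put $B=\sum_Iv_I\psi_I$ and $X=-\beta H_N$. Work in an orthonormal eigenbasis of $X$, with eigenvalues $x_j$. Duhamel's formula for the derivative of the matrix exponential gives
\begin{equation}\label{eq:duhamel}
\begin{aligned}
v\cdot(\nabla^2Z_N)v&=\beta^2\sigma_N^2\int_0^1\tr\bigl(e^{(1-u)X}Be^{uX}B\bigr)\,du\\
&=\beta^2\sigma_N^2\,2^{-N/2}\sum_{j,k}|B_{jk}|^2\int_0^1e^{(1-u)x_j+ux_k}\,du .
\end{aligned}
\end{equation}
By convexity, the last integral lies between $0$ and $(e^{x_j}+e^{x_k})/2$. Hence \eqref{eq:duhamel} lies between $0$ and $\beta^2\sigma_N^2Z_N\langle B^2\rangle$; this is the classical bound on the Duhamel two-point function \cite{DLS1978}. In terms of quadratic forms,
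\[
0\leq\nabla^2Z_N\leq\beta^2\sigma_N^2Z_N\,\Gamma,\qquad\Gamma_{IJ}\coloneqq\operatorname{Re}\langle\psi_I\psi_J\rangle .
\]
If symmetric matrices satisfy $0\leq S\leq T$, then $\Tr T^2-\Tr S^2=\Tr((T-S)(T+S))\geq0$. Therefore $\norm{\nabla^2Z_N}_{\HS}^2\leq\beta^4\sigma_N^4Z_N^2\norm\Gamma_{\HS}^2$.

Up to a phase, $\psi_I\psi_J$ equals $\psi_K$, where $K$ is the symmetric difference of $I$ and $J$. Given $K$, the pair $(I,J)$ is determined by the subset $I\setminus J$ of $K$ and by the set $I\cap J$, which has $q-|K|/2$ elements. As $|K|\leq2q$, there are at most $4^qN^{q-|K|/2}$ such pairs. By Lemma~\ref{lem:two-copies},
\[
\norm\Gamma_{\HS}^2\leq4^qN^q\sum_{|K|\text{ even}}N^{-|K|/2}\langle\psi_K\rangle^2\leq4^q\sqrt e\,N^q .
\]
Since $\sigma_N^4N^q=((q-1)!)^2N^{-2a}$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
The Poincar\'e inequality and the gradient bound give $\E[Y_N^2]-1\leq CN^{-a}\E[Y_N^2]$. Thus $\E[Y_N^2]\leq2$ for large $N$, and the Hessian bound gives $\E[\norm{\nabla^2Y_N}_{\HS}^2]\leq CN^{-2a}$.

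Fix an integer $r\geq3$. We use Proposition~\ref{prop:fixed} for $k\leq r$, and \eqref{eq:hessian-identity} for $k>r$, where $k(k-1)\geq r^2$:
\[
\E[\mathcal R_N^2]\leq\sum_{k=3}^r\E[(P_kY_N)^2]+\frac1{r^2}\,\E\bigl[\norm{\nabla^2Y_N}_{\HS}^2\bigr]
\leq O_r(N^{-3a})+\frac C{r^2}N^{-2a}.
\]
So $\limsup_{N\to\infty}N^{2a}\E[\mathcal R_N^2]\leq C/r^2$, and $r$ is arbitrary.
\end{proof}

\section{Proof of the main results}\label{sec:main}

It remains to study $A_N$. Positivity will follow from \eqref{eq:duhamel}, without any information on the Schwinger--Dyson equation. A lower bound of a similar kind appears in the study of the largest eigenvalue in \cite{ACKK2025}.

\begin{proposition}\label{prop:coefficient}
As $N\to\infty$, $2A_N/N\to\beta\ell_q'(\beta)$. Moreover,
\[
\beta\ell_q'(\beta)\geq\frac{\beta^2}{q(1+q\beta^2)}>0 .
\]
\end{proposition}

\begin{proof}
The function $h_N(\beta)\coloneqq N^{-1}\log\E[Z_N(\beta)]$ is convex, since $\E[Z_N(\beta)]$ is the Laplace transform of the mean spectral measure of $H_N$. So $h_N'(\beta)$ lies between the left and right difference quotients of $h_N$ at $\beta$ with any step $t>0$. Letting $N\to\infty$ and then $t\to0$, Theorem~\ref{thm:input} gives $h_N'(\beta)\to\ell_q'(\beta)$. This is the first claim.

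For the lower bound, take $B=\psi_I$ in \eqref{eq:duhamel}. The inequality $e^y\geq1+y$ shows that the last integral there is at least $e^{x_j}(1+(x_k-x_j)/2)$. As $\psi_I^2=\I$, we get
\[
\partial_I^2Z_N\geq\beta^2\sigma_N^2\Bigl(Z_N+\tfrac12\tr\bigl(e^X(\psi_IX\psi_I-X)\bigr)\Bigr).
\]
We have $\psi_I\psi_J\psi_I=(-1)^{|I\cap J|}\psi_J$ for $I,J\in\calI_N$. The number $D$ of sets $I$ with $|I\cap J|$ odd is the same for all $J$, so $\sum_I(\psi_IX\psi_I-X)=-2DX$. Also $\tr(e^XX)=\beta\partial_\beta Z_N$. Summing over $I$, taking expectations and using \eqref{eq:laplacian}, we obtain
\[
2A_N\geq\beta^2\sigma_N^2(M_N-2DA_N).
\]
Every $I$ counted by $D$ meets $J$, so $D\leq q\binom{N-1}{q-1}\leq q/\sigma_N^2$. Hence
\[
2A_N\geq\frac{\beta^2\sigma_N^2M_N}{1+\beta^2\sigma_N^2D}\geq\frac{\beta^2\sigma_N^2M_N}{1+q\beta^2}.
\]
Divide by $N$ and note that $\sigma_N^2M_N/N\to1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
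Write $A_NQ_N=c_NU_N$ with $c_N\coloneqq\sqrt{2/M_N}\,A_N$ and $U_N\coloneqq\sqrt{M_N/2}\,Q_N$. Then $U_N$ is a standardized sum of $M_N$ independent copies of $g_I^2-1$, so $U_N\Longrightarrow\N(0,1)$. Since $M_N\sim N^q/q!$, Proposition~\ref{prop:coefficient} gives
\[
N^ac_N\longrightarrow\sqrt{q!/2}\;\beta\ell_q'(\beta)>0 .
\]
Now \eqref{eq:relative-clt} follows from \eqref{eq:decomposition}, Proposition~\ref{prop:remainder} and Slutsky's theorem. By orthogonality,
\begin{equation}\label{eq:variance}
N^{2a}\Var Y_N=N^{2a}c_N^2+N^{2a}\E[\mathcal R_N^2]\longrightarrow\frac{q!}2\beta^2\ell_q'(\beta)^2,
\end{equation}
and \eqref{eq:standard-clt} follows as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free-energy}]
We have $\nabla(Y_N-\log Z_N)=(Y_N-1)\nabla\log Z_N$. The Poincar\'e inequality, the gradient bound of Lemma~\ref{lem:hessian} and \eqref{eq:variance} give
\[
\Var(Y_N-\log Z_N)\leq CN^{-a}\Var Y_N=O(N^{-3a}).
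\]
Thus the difference between $N^a(\log Z_N-\E[\log Z_N])$ and $N^a(Y_N-1)$ tends to $0$ in $L^2$, and the theorem follows from \eqref{eq:relative-clt}.
\end{proof}

\end{document}
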